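\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\nin}{\noindent}
\newcommand{\pr}{\nin{\bf Proof. }}
\newcommand{\br}{{\mathbb R}}
\newcommand{\bq}{{\mathbb Q}}
\newcommand{\bc}{{\mathbb C}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Resonance Models for Multisymmetric Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to a polynomial map a finite object, called a resonance model, which records the sublevel sets of all linear combinations of its components. The sum of $n$ copies of the map is described by the $n$-th direct power of the model. Its topology is therefore governed by comparisons between integer combinations of a bounded number of critical values.

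We apply this to the problem of Basu and Riener on computing Betti numbers of symmetric sets, in the case when the symmetric group permutes vectors rather than single coordinates. For fixed $m$ and $d$ we give a deterministic polynomial time algorithm which finds all Betti numbers, and all multiplicities of Specht modules, of a semi-algebraic subset of $(\br^m)^n$ defined by invariant polynomials of degree at most $d$. This includes the symmetric complex affine varieties of bounded degree.
\end{abstract}

\maketitle

\section{Introduction}

A set cut out by symmetric polynomials of small degree is specified by few coefficients, and yet its homology may be exponentially large. This paper is about computing that homology in polynomial time when the objects being permuted are vectors.

To be precise, fix $m$ and $d$, and let $\cs_n$ act on $(\br^m)^n$ by permuting the vectors $x_1,\dots,x_n$, which we call points. A subset $S$ is {\bf multisymmetric of degree $d$} if it is defined by a Boolean combination of sign conditions on invariant polynomials of degree at most $d$. Its rational cohomology splits into Specht modules,
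$$H^i(S)\cong\bigoplus_{\lambda\vdash n}({\mathbb S}^\lambda)^{\oplus\mu_{i,\lambda}(S)}.$$
For $m=2$ we obtain, among others, the subvarieties of $\bc^n$ defined by symmetric equations.

Basu and Riener \cite{BR2} studied this decomposition for real and complex varieties and for closed semi-algebraic sets, allowing the group to permute blocks of variables. They proved that only polynomially many partitions occur, with polynomially bounded multiplicities. They also conjectured that the Betti numbers of symmetric varieties of fixed degree can be computed with polynomial complexity.

The algorithms published so far concern one real coordinate per point. In that case one can compute in polynomial time the Betti numbers of $S/\cs_n$ \cite{BR1} and the first $\ell$ Betti numbers of $S$ for fixed $\ell$ \cite{BR3}, and one can answer connectivity queries \cite{RSV}. These results use that $\cs_n$ is a reflection group, and that a fibre of the power sum map meets the Weyl chamber in a contractible or empty set, by a theorem of Arnold, Givental and Kostov, see \cite{Kos}.

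For $m\geq 2$ there is no chamber, and the topology is different in kind. When $m=1$, the quotient of a closed set of degree $d$ has no cohomology in dimensions $d$ and higher \cite{BR1}. When $m=3$, the single equation $\sum(|x_i|^2-1)^2=0$ already has the quotient $\bc P^n$. There is a degree principle for positivity of multisymmetric polynomials \cite{GRW}, but we know of no earlier polynomial time algorithm even for counting the connected components of a multisymmetric set.

Here we solve the problem for every $m$. We show that all Betti numbers and all multiplicities $\mu_{i,\lambda}(S)$ can be computed in deterministic polynomial time (Theorem~\ref{main}). No closedness, boundedness or smoothness is assumed. As a consequence, the same holds for every $\cs_n$-stable complex affine variety given by equations of bounded degree.

Our plan has parallels with Kozlov's study of the strata of symmetric smash products \cite{Ko}. There a stratum depends on its multiplicities only through their {\it resonance}, the pattern of coincidences among their partial sums. This separates the combinatorics from the topology of the underlying space. One then passes to relative spaces, which fall apart into direct products, and discards those having a contractible factor. In our setting critical values play a role similar to that of the multiplicities. The topology of a single point goes into a finite model, independent of $n$. For $n$ points we take its direct power, and it only remains to know how sums of $n$ critical values compare with a given threshold. Since the summands come from a list of bounded length, there are polynomially many sums to compare.

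Two ingredients are borrowed. Describing a set by the sublevel sets of all linear combinations of its equations goes back to Agrachev \cite{Ag} for quadrics, and was made into an algorithm in that setting by Basu \cite{Ba}. In sheaf theory this is a form of the Fourier--Sato transform \cite{KS}, and the convolution which we use is that of Tamarkin \cite{Ta}. The smallness of the isotypic components of tensor powers of a graded space is due to Berele and Regev \cite{BeR}. The new steps are the construction of a finite model to which these tools apply, and the resulting complex.

\vskip4pt
\nin The sections have the following contents.

\nin {\bf Section 2.} We write a multisymmetric set as a preimage under a moment map, and define resonance models and their direct products.

\nin {\bf Section 3.} We prove that a single point has a resonance model.

\nin {\bf Section 4.} We define cuts and the resonance complex, and show that this complex computes the cohomology of the set together with the action of $\cs_n$.

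\nin {\bf Section 5.} We extract the multiplicities in polynomial time, and treat complex varieties and products of symmetric groups.

\nin {\bf Section 6.} We discuss the limits of the method, and answer in the negative a question of Basu and Riener on the growth of the multiplicities.

\section{Multisymmetric sets and resonance models}

\subsection{Conventions.} $\,$

The integers $m\geq 1$ and $d\geq 2$ are fixed, and all constants may depend on them. Cohomology has rational coefficients, and sheaves are sheaves of $\bq$-vector spaces. Semi-algebraic sets are metrizable and locally contractible, so their sheaf cohomology and singular cohomology agree. For a locally closed subset $A$ we denote by $\bq_A$ the constant sheaf on $A$, extended by zero. For closed sets $A'\subseteq A$ there is the {\it restriction} $\bq_A\to\bq_{A'}$. A map is {\it proper} if it is closed and has compact fibres.

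Besides quantifier elimination, cylindrical decomposition and the semi-algebraic Sard theorem, for which see \cite{BCR}, we use the following facts.

\begin{enumerate}
\item[(F1)] For a proper map $g$ of metrizable spaces, $Rg_*$ commutes with base change, and its stalks are the cohomology groups of the fibres \cite[IV.4]{Br}. In particular, if $g$ is semi-algebraic and its nonempty fibres are contractible, then $Rg_*\bq$ is the constant sheaf on the image of $g$.
\item[(F2)] The target of a continuous semi-algebraic map has a finite semi-algebraic partition, such that over each piece the map is the projection of a product \cite[Theorem 9.3.2]{BCR}.
\item[(F3)] Fix the number of variables. Given integer polynomials, and a compact set defined by sign conditions on them, one can compute in polynomial time a semi-algebraic triangulation of this set in which every given polynomial has constant sign on every open simplex, together with these signs; see \cite{SS} and \cite[Theorem 5.43 and Chapter 11]{BPR}.
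\end{enumerate}

\subsection{The moment map.} $\,$

Let $N=\binom{m+d}{d}-1$, and let $\phi:\br^m\to\br^N$ have as its components the monomials $x^\alpha$ with $1\leq|\alpha|\leq d$. The {\bf moment map} is
$$p(x_1,\dots,x_n)=\phi(x_1)+\dots+\phi(x_n),$$
and we write $p_\alpha$ for its components. Let $M\subset\br^m$ be the closed unit ball, so that $p(M^n)\subseteq[-n,n]^N$. For $D\subseteq[-n,n]^N$ we set
$$X_D=\{x\in M^n\,|\,p(x)\in D\}.$$

\begin{lm}\label{reduce}
Let $S$ be a multisymmetric set of degree $d$, given by polynomials with integer coefficients. One can compute in polynomial time a description, by integer polynomials of degree at most $d$, of a semi-algebraic set $D\subseteq[-n,n]^N$ such that $S$ is equivariantly homeomorphic to $X_D$.
\end{lm}

\pr For nonzero exponents $\alpha_1,\dots,\alpha_l$, M\"obius inversion over the set partitions $\tau$ of $\{1,\dots,l\}$ gives
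$$\sum_{i_1,\dots,i_l\text{ distinct}}x_{i_1}^{\alpha_1}\cdots x_{i_l}^{\alpha_l}
=\sum_\tau\prod_{B\in\tau}(-1)^{|B|-1}(|B|-1)!\;p_{\sum_{j\in B}\alpha_j}.$$
The left hand side is the orbit sum of a monomial, multiplied by a divisor of $l!$. Hence, if $P_j$ is the homogeneous part of degree $j\leq d$ of an invariant integer polynomial $P$, then $d!\,P_j$ is an explicit integer polynomial of degree at most $j$ in the $p_\alpha$.

The function $\rho(z)=\sum|z_i|^2$ is a sum of components of $p(z)$. The map $z\mapsto z/(1-\rho(z))$ is an equivariant homeomorphism from $\{\rho<1\}\subset M^n$ onto $(\br^m)^n$. The sign of $P$ at the image of $z$ is the sign of
$$d!\sum_{j=0}^d(1-\rho(z))^{d-j}P_j(z),$$
which is an integer polynomial of degree at most $d$ in $p(z)$. To define $D$, substitute these polynomials into the formula for $S$, add the condition $\rho<1$, and intersect with $[-n,n]^N$. \qed

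\subsection{Models and their direct products.} $\,$

Let $\Xi\subset\br^N$ be the closed unit ball. For $\xi\in\Xi$ put $f_\xi(x)=\langle\xi,\phi(x)\rangle$. The sublevel sets of the functions $\langle\xi,p\rangle$ form the family
$$T_n=\Big\{(x,\xi,t)\in M^n\times\Xi\times\br\,\Big|\,\sum_{i=1}^n f_\xi(x_i)\leq t\Big\}.$$
The projection $\pi_n:T_n\to\Xi\times\br$ is proper. We write $T$ and $\pi$ for $T_1$ and $\pi_1$.

\begin{df} $\,$

\nin (1) An {\bf epigraph} is a set $A=\{(\xi,t)\,|\,\xi\in\Sigma,\ t\geq c(\xi)\}$, where $\Sigma\subseteq\Xi$ is closed, possibly empty, and $c:\Sigma\to\br$ is continuous. We require $A$ to be semi-algebraic and defined by a formula with integer coefficients.

\nin (2) A {\bf resonance model} $V$ is a cochain complex over $\bq$ with differential $\delta$ and a finite homogeneous basis $v_1,\dots,v_r$, together with epigraphs $A_1,\dots,A_r$, such that $A_{j'}\subseteq A_j$ whenever $v_{j'}$ occurs in $\delta v_j$.

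\nin (3) The {\bf realization} $E(V)$ is the complex of sheaves on $\Xi\times\br$ which has one summand $\bq_{A_j}$ in degree $\deg v_j$ for each $j$. Its differential is the matrix of $\delta$, with each nonzero entry multiplying the corresponding restriction.
\end{df}

We denote the domain and the function belonging to $A_j$ by $\Sigma_j$ and $c_j$.

\begin{df}
The {\bf direct product} of resonance models $V$ and $V'$ is the complex $V\otimes V'$, where the basis vector $v_j\otimes v'_k$ is assigned the epigraph of the function $c_j+c'_k$ on $\Sigma_j\cap\Sigma'_k$.
\end{df}

The basis of $V^{\otimes n}$ consists of the words of length $n$ in $v_1,\dots,v_r$. The {\bf content} of a word is $\nu=(\nu_1,\dots,\nu_r)$, where $\nu_j$ counts the letters $v_j$. The epigraph of a word depends only on its content, and is equal to
$$A_\nu=\Big\{(\xi,t)\,\Big|\,\xi\in\bigcap_{\nu_j>0}\Sigma_j,\ \ t\geq\sum_{\nu_j>0}\nu_jc_j(\xi)\Big\}.$$
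The group $\cs_n$ acts on $V^{\otimes n}$ and on $E(V^{\otimes n})$ by permuting letters, with the usual sign for interchanging two letters of odd degree. We let $V_\nu$ be the span of the words of content $\nu$.

\vskip3pt
\nin {\bf Example.} For illustration, replace $\phi$ by the single function $x^2$ on $M=[-1,1]$. Take $v_1,v_2$ of degree $0$ and $v_3$ of degree $1$, with $\delta v_1=-\delta v_2=v_3$. Let $c_1=c_2=\min(\xi,0)$ and $c_3=0$, all defined on $\Xi=[-1,1]$. The Mayer--Vietoris sequence for the two halves of $M$ shows that $E(V)\cong R\pi_*\bq$. The power $V^{\otimes n}$ is the cellular cochain complex of the $n$-cube, in which a face of codimension $k$ enters at the level $k\min(\xi,0)$.

\section{The model of a single point}

The only property of $\phi$ used in this section is that it is a polynomial map with rational coefficients.

\begin{thm}\label{model}
There is a resonance model $V$, depending only on $\phi$, such that $E(V)\cong R\pi_*\bq$ in the derived category of sheaves on $\Xi\times\br$.
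\end{thm}

The epigraphs will be those of the critical values of $f_\xi$. We need three lemmas about them.

\subsection{Critical values.} $\,$

Let $\Gamma\subset\Xi\times\br$ consist of the pairs $(\xi,f_\xi(x))$, where either $x\in M$ and $\nabla f_\xi(x)=0$, or $x\in\partial M$ and $\nabla f_\xi(x)$ is a multiple of $x$. Both conditions are closed, so $\Gamma$ is a compact semi-algebraic set. Each fibre $\Gamma_\xi$ is finite by Sard's theorem, and its least element is $\min_M f_\xi$.

\begin{lm}\label{sections}
The ball $\Xi$ has a semi-algebraic triangulation such that, for every open simplex $\sigma$, the following hold.
\begin{enumerate}
\item[(a)] The part of $\Gamma$ over $\sigma$ is the union of the graphs of continuous functions $c_{\sigma,1}<\dots<c_{\sigma,l(\sigma)}$.
\item[(b)] Every sheaf $R^i\pi_*\bq$ is constant on each of these graphs.
\item[(c)] Each $c_{\sigma,a}$ extends continuously to $\bar\sigma$. On every open face $\tau$ of $\sigma$ the extension coincides with one of the functions $c_{\tau,b}$.
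\end{enumerate}
All these data can be defined by formulas with integer coefficients.
\end{lm}

\pr Apply (F2) to $\pi$. Choose a cylindrical decomposition of $\Xi\times\br$ compatible with $\Gamma$ and with the resulting pieces, and triangulate $\Xi$ compatibly with the cells of the base. Since the fibres of $\Gamma$ are finite, we get (a). Each graph lies in one piece, so (F1) gives (b). These constructions can be carried out over the field of real algebraic numbers, whose elements are definable by formulas with integer coefficients.

For (c) we use the standard argument from the proof of the triangulation theorem. Let $\xi_0\in\bar\sigma$. It has a decreasing basis of neighbourhoods $U_k$ such that $U_k\cap\sigma$ is connected. The set of limit values of $c_{\sigma,a}$ at $\xi_0$ is the intersection of the closures of the sets $c_{\sigma,a}(U_k\cap\sigma)$. These closures are nested compact intervals, so the intersection is a nonempty interval. It lies in the finite set $\Gamma_{\xi_0}$, because $\Gamma$ is closed, and hence it is a point. Thus $c_{\sigma,a}$ extends continuously. The graph of the extension over $\tau$ is a connected subset of $\Gamma$, so it is one of the graphs listed in (a) for $\tau$. \qed

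\vskip4pt
Fix such a triangulation, put $c_{\sigma,l(\sigma)+1}=+\infty$, and define the {\it bands}
$$\beta_{\sigma,a}=\{(\xi,t)\,|\,\xi\in\sigma,\ c_{\sigma,a}(\xi)\leq t<c_{\sigma,a+1}(\xi)\},\qquad 1\leq a\leq l(\sigma).$$
They partition the closed set $\pi(T)$.

\begin{lm}\label{bands}
Every sheaf $R^i\pi_*\bq$ is constant on every band.
\end{lm}

\pr Let $\beta=\beta_{\sigma,a}$, $c=c_{\sigma,a}$, and $(\xi,t)\in\beta$. Suppose that $c(\xi)<t'\leq t$. The interval $[t',t]$ misses $\Gamma_\xi$, so there is a vector field on $M$, tangent to $\partial M$, along which $f_\xi$ decreases with unit speed on $f_\xi^{-1}[t',t]$. Its flow retracts $\{f_\xi\leq t\}$ onto $\{f_\xi\leq t'\}$. Let $t'$ decrease to $c(\xi)$. By continuity of the cohomology of compact sets, the restriction
\begin{equation}\label{restr}
H^i(\{f_\xi\leq t\})\longrightarrow H^i(\{f_\xi\leq c(\xi)\})
\end{equation}
is an isomorphism. This is also true, trivially, for $t=c(\xi)$.

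Let $q(\xi,t)=(\xi,c(\xi))$ be the projection of $\beta$ onto the graph of $c$. The pull-back of $T$ along $q$ is the closed subset of $\pi^{-1}(\beta)$ given by $f_\xi(x)\leq c(\xi)$. Restriction to this subset and (F1) give a map $(R^i\pi_*\bq)|_\beta\to q^{-1}R^i\pi_*\bq$. On stalks it is \eqref{restr}, so it is an isomorphism. Its target is constant by Lemma~\ref{sections}(b). \qed

\subsection{Epigraphs of critical values.} $\,$

Let $A_{\sigma,a}$ be the epigraph of the extension of $c_{\sigma,a}$ to $\bar\sigma$, and let $\ca$ be the finite collection of these sets. The next lemma is what allows us to describe $R\pi_*\bq$ by a matrix of numbers.

\begin{lm}\label{ext}
Let $A,A'\in\ca$. In the derived category, the group $\Hom(\bq_A,\bq_{A'}[i])$ is spanned by the restriction if $i=0$ and $A'\subseteq A$, and is zero in all other cases.
\end{lm}

\pr Since $A$ is closed, this group is the cohomology of $\bq_{A'}$ with supports in $A$, that is, $H^i(A',A'\setminus A)$. The set $A'$ is contractible. This settles the case $A'\subseteq A$, and it remains to show that $A'\setminus A$ is contractible whenever it is nonempty.

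Write $A'=A_{\sigma,a}$, and let $G$ be the graph of $c_{\sigma,a}$ over $\bar\sigma$. A point lying below a point outside $A$ is itself outside $A$. So, moving points down, we retract $A'\setminus A$ onto $G\setminus A$. Identify $G$ with the closed simplex $\bar\sigma$. Over an open face $\tau$ of $\sigma$, the set $G$ is the graph of some $c_{\tau,b}$, while $A$ is either empty or bounded from below by the graph of some $c_{\tau,b'}$. By Lemma~\ref{sections}(a), the face $\tau$ is therefore contained in $G\cap A$ or disjoint from it. Thus $G\cap A$ is a closed union of faces, different from $\bar\sigma$, and so it lies in the boundary of $\bar\sigma$. Its complement is star-shaped with respect to the barycentre. \qed

\vskip4pt
\nin {\bf Proof of Theorem~\ref{model}.}

\nin We argue as in Beilinson's lemma \cite{Be}. Consider the bounded complexes whose terms are finite direct sums of the sheaves $\bq_A$, $A\in\ca$. By Lemma~\ref{ext}, the natural functor from their homotopy category to the derived category is bijective on morphisms between shifts of the sheaves $\bq_A$. By the five lemma and induction on the number of nonzero terms, it is fully faithful. Hence its essential image $\ct$ is a triangulated subcategory. Again by Lemma~\ref{ext}, each of these complexes is the realization of a resonance model. So we only have to prove that $R\pi_*\bq\in\ct$.

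Let $A^\circ_{\sigma,a}$ be the part of $A_{\sigma,a}$ lying over the open simplex $\sigma$. By Lemma~\ref{sections}(c), the rest of $A_{\sigma,a}$ is a disjoint union of sets $A^\circ_{\tau,b}$, one for each proper face $\tau$. For an open subset $U$ of a locally closed set $Y$ we have the exact sequence
\begin{equation}\label{openclosed}
0\longrightarrow\bq_U\longrightarrow\bq_Y\longrightarrow\bq_{Y\setminus U}\longrightarrow 0.
\end{equation}
Using it and induction on $\dim\sigma$, we see that $\bq_{A^\circ_{\sigma,a}}\in\ct$. The band $\beta_{\sigma,a}$ is open in $A^\circ_{\sigma,a}$, and its complement is $A^\circ_{\sigma,a+1}$ or is empty. So \eqref{openclosed} also gives $\bq_{\beta_{\sigma,a}}\in\ct$.

List the bands by decreasing $\dim\sigma$, and for each $\sigma$ by increasing $a$. Then every band is open in the union of itself and the later ones. By Lemma~\ref{bands}, the sheaf $R^i\pi_*\bq$, which vanishes outside the bands, has a finite filtration whose quotients are finite direct sums of the sheaves $\bq_{\beta_{\sigma,a}}$. Hence it belongs to $\ct$. Only finitely many of the sheaves $R^i\pi_*\bq$ are nonzero, so $R\pi_*\bq\in\ct$. \qed

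\section{Cuts, direct products, and the resonance complex}

From now on $V$ is a fixed model as in Theorem~\ref{model}, and $r=\dim V$.

\subsection{The resonance complex.} $\,$

Let $Y=[-n,n]^N\times\Xi$, and define $\kappa:Y\to\Xi\times\br$ by $\kappa(y,\xi)=(\xi,\langle\xi,y\rangle)$.

\begin{df}
For a content $\nu$ of a word of length $n$, let $B_\nu=\kappa^{-1}(A_\nu)$. The {\bf cut} of a point $(y,\xi)\in Y$ is the set of all $\nu$ such that $(y,\xi)\in B_\nu$.
\end{df}

Thus the cut lists those sums $\sum\nu_jc_j(\xi)$ of $n$ critical values which are defined and do not exceed $\langle\xi,y\rangle$. It is an ordered analogue of the cuts in \cite{Ko}, the resonances being the equalities $\sum\nu_jc_j(\xi)=\langle\xi,y\rangle$.

Let $D\subseteq[-n,n]^N$ be semi-algebraic. Choose a semi-algebraic triangulation $K$ of $Y$ in which $D\times\Xi$, the set $\{|\xi|=1\}$, and all $B_\nu$ are unions of open simplices. In particular, the cut is constant on every open simplex. Let $L$ be the subcomplex of the barycentric subdivision of $K$ spanned by the barycentres of the open simplices contained in $D\times\Xi$. Put
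$$L_\nu=L\cap B_\nu,\qquad L'_\nu=L_\nu\cap\{|\xi|=1\}.$$
These are subcomplexes of $L$, since $B_\nu$ and $\{|\xi|=1\}$ are closed.

\begin{df}
The {\bf resonance complex} is
\begin{equation}\label{complex}
C=\bigoplus_\nu C^*(L_\nu,L'_\nu)\otimes V_\nu,
\end{equation}
where $C^*$ denotes simplicial cochains, with coboundary $\partial^*$. Its differential is
$$u\otimes v\longmapsto\partial^*u\otimes v+(-1)^{\deg u}\sum_{\nu'}u|_{L_{\nu'}}\otimes(\delta v)_{\nu'},$$
where $(\delta v)_{\nu'}$ is the component of $\delta v$ in $V_{\nu'}$. The group $\cs_n$ acts on the factors $V_\nu$.
\end{df}

The formula makes sense: if $v\in V_\nu$ and $(\delta v)_{\nu'}\neq 0$, then $A_{\nu'}\subseteq A_\nu$, and so $L_{\nu'}\subseteq L_\nu$.

\begin{thm}\label{structure}
For every $i$ there is an isomorphism of $\cs_n$-modules
$$H^i(X_D)\cong H^{i+N}(C).$$
\end{thm}

The proof rests on two lemmas. The first identifies the direct powers of $V$, and the second removes a relative space which has a contractible factor.

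\subsection{The direct product lemma.} $\,$

\begin{lm}\label{product}
There is an isomorphism $R\pi_{n*}\bq\cong E(V^{\otimes n})$ in the derived category which commutes with the action of $\cs_n$.
\end{lm}

\pr Define maps $\Xi\times\br^n\to\Xi\times\br$ by
$$q_i(\xi,t_1,\dots,t_n)=(\xi,t_i),\qquad s(\xi,t_1,\dots,t_n)=(\xi,t_1+\dots+t_n).$$
For a bounded complex $\cf$ of sheaves on $\Xi\times\br$ put
$$\cf^{[n]}=Rs_!\big(q_1^{-1}\cf\otimes\dots\otimes q_n^{-1}\cf\big).$$
This is a functor on the bounded derived category. Since $s$ is symmetric in the $t_i$, the group $\cs_n$ acts on it by natural automorphisms. So Theorem~\ref{model} gives an equivariant isomorphism $(R\pi_*\bq)^{[n]}\cong E(V)^{[n]}$. We compute both sides.

Let $\widetilde T\subseteq M^n\times\Xi\times\br^n$ be given by the inequalities $f_\xi(x_i)\leq t_i$, $i=1,\dots,n$. By (F1) and the K\"unneth formula for proper maps, $\bigotimes q_i^{-1}R\pi_*\bq$ is the derived direct image of the constant sheaf under the projection $\widetilde T\to\Xi\times\br^n$. The K\"unneth isomorphism is given by the cup product, so it carries the permutations of the factors to the geometric action on $\widetilde T$. Summing the $t_i$ defines an equivariant map $\widetilde T\to T_n$. It is proper, because the $t_i$ are bounded from below, and its fibres are nonempty simplices. By (F1), we obtain an equivariant isomorphism $(R\pi_*\bq)^{[n]}\cong R\pi_{n*}\bq$.

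The complex $\bigotimes q_i^{-1}E(V)$ has one summand for each word $v_{j_1}\cdots v_{j_n}$, namely the constant sheaf on the closed set $\bigcap_i q_i^{-1}(A_{j_i})$. On this set $s$ is proper, its nonempty fibres are simplices, and its image is $A_\nu$, where $\nu$ is the content of the word. By (F1), the summand is $s_!$-acyclic, and $s_!$ takes it to $\bq_{A_\nu}$. Restrictions are taken to restrictions. Hence $Rs_!$ can be computed term by term, and $E(V)^{[n]}\cong E(V^{\otimes n})$ equivariantly. \qed

\subsection{Passing to a relative space.} $\,$

Consider the closed subsets of $M^n\times D\times\Xi$ given by
$$Z=\{(x,y,\xi)\,|\,\langle\xi,p(x)-y\rangle\leq 0\},\qquad Z'=Z\cap\{|\xi|=1\}.$$
The group $\cs_n$ acts on them through $x$.

\begin{lm}\label{relative}
There is an isomorphism of $\cs_n$-modules $H^{i+N}(Z,Z')\cong H^i(X_D)$.
\end{lm}

\pr Let $Z_0\subseteq Z$ be the closed subset on which $y=p(x)$. Then the pair $(Z_0,Z_0\cap Z')$ is equivariantly homeomorphic to $X_D\times(\Xi,\partial\Xi)$, and its cohomology in dimension $i+N$ is $H^i(X_D)$. We show that restriction to this pair is an isomorphism.

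The projection $g:Z\to M^n\times D$ is proper, so it is enough to check on stalks that
$$Rg_*\bq_{Z\setminus Z'}\longrightarrow Rg_*\bq_{Z_0\setminus Z'}$$
is an isomorphism. Over a point with $y=p(x)$, the fibres of $Z$ and $Z_0$ coincide. Over a point with $y\neq p(x)$, the fibre of $Z_0$ is empty, and the fibre of $Z\setminus Z'$ is
$$\{\xi\,|\ |\xi|<1,\ \langle\xi,p(x)-y\rangle\leq 0\}\cong\br^{N-1}\times[0,1).$$
Its one-point compactification is the smash product of a sphere with a closed interval, which is contractible. So both stalks vanish. \qed

\vskip4pt
\nin {\bf Proof of Theorem~\ref{structure}.}

\nin The projection $Z\to D\times\Xi$ is the pull-back of $\pi_n$ along $\kappa$. By (F1), Lemma~\ref{product} and Lemma~\ref{relative}, we have equivariant isomorphisms
\begin{equation}\label{hyper}
H^i(X_D)\cong H^{i+N}(Z,Z')\cong{\mathbb H}^{i+N}\big(D\times\Xi,\,D\times\partial\Xi;\ \kappa^{-1}E(V^{\otimes n})\big),
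\end{equation}
where ${\mathbb H}$ denotes hypercohomology. The terms of $\kappa^{-1}E(V^{\otimes n})$ are sums of the sheaves $\bq_{B_\nu}$, and its differential consists of restrictions multiplied by the entries of $\delta$.

Next we replace $D\times\Xi$ by $L$. A point of $D\times\Xi$ is a convex combination, with positive coefficients, of the barycentres of a chain $\tau_0<\dots<\tau_l$ of open simplices of $K$. It lies in $\tau_l$, so $\tau_l\subseteq D\times\Xi$. Shrink linearly to zero the coefficients of those $\tau_j$ which are not contained in $D\times\Xi$, and renormalize. This is a deformation retraction of $D\times\Xi$ onto $L$, during which every point stays in its own open simplex of $K$. In particular it retracts the pair $\big(B_\nu\cap(D\times\Xi),\,B_\nu\cap(D\times\partial\Xi)\big)$ onto $(L_\nu,L'_\nu)$. So restriction to $L$ is an isomorphism on the relative cohomology of every term of our bounded complex, and hence on the last group in \eqref{hyper}.

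Finally, the sheaves of singular cochains on $L_\nu$ and $L'_\nu$ give soft resolutions of $\bq_{L_\nu}$ and $\bq_{L'_\nu}$, compatible with all restrictions. Their global sections are connected to the simplicial cochains by natural quasi-isomorphisms. The hypercohomology is therefore that of the total complex \eqref{complex}. The last two steps are equivariant, since $\cs_n$ acts only on the spaces $V_\nu$. \qed

\section{Applications}

\subsection{Computing the Betti numbers.} $\,$

We can now return to the question from which we started, in the affine setting of \cite{BR2}.

\vskip3pt
\nin {\bf The Main Problem.} {\it (After Basu and Riener, \cite{BR2}.) Compute in polynomial time the Betti numbers of real and complex sets defined by invariant polynomials of fixed degree, where $\cs_n$ permutes $n$ blocks of variables of fixed size.}

\begin{thm}\label{main}
For every fixed $m$ and $d$ there is a deterministic algorithm with the following properties. Its input consists of $n$, of $\cs_n$-invariant polynomials $P_1,\dots,P_s$ on $(\br^m)^n$ with integer coefficients and of degree at most $d$, and of a Boolean combination $\Phi$ of sign conditions on them. Its output consists of all nonzero multiplicities $\mu_{i,\lambda}(S)$ and all Betti numbers of the set $S$ defined by $\Phi$. Its running time is polynomial in $n$, $s$, the length of $\Phi$, and the bit size of the coefficients.
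\end{thm}

The complex $C$ has exponential dimension, because the spaces $V_\nu$ do, and the algorithm never writes it down. A combinatorial lemma lets us work with small quotients of it instead.

Let $\gamma=(a_1,b_1,\dots,a_u,b_u)$ be a sequence of nonnegative integers with sum $n$. Let $G_\gamma=\cs_{a_1}\times\cs_{b_1}\times\dots\times\cs_{a_u}\times\cs_{b_u}$, and let $\chi_\gamma$ be the character which is trivial on the factors $\cs_{a_k}$ and is the sign on the factors $\cs_{b_k}$. For a rational $\cs_n$-module $W$, let $W(\gamma)$ denote the $G_\gamma$-coinvariants of $W\otimes\chi_\gamma$. This is an exact functor of $W$. By Frobenius reciprocity,
\begin{equation}\label{frob}
\dim W(\gamma)=\langle\ch W,\ h_{a_1}e_{b_1}\cdots h_{a_u}e_{b_u}\rangle,
\end{equation}
where $\ch$ is the Frobenius characteristic, and $h_a$, $e_b$ are the complete and the elementary symmetric functions \cite[I.7]{Mac}. The {\it rank} of a partition is the number of boxes on the diagonal of its diagram.

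\begin{lm}\label{small} $\,$
\begin{enumerate}
\item[(a)] If ${\mathbb S}^\lambda$ occurs in some $V_\nu$, then $\lambda$ has rank at most $r$.
\item[(b)] If $\lambda$ has rank $u\leq r$, then one can compute in polynomial time a list of at most $u!\,n^u$ sequences $\gamma$ of length $2u$, with signs, such that the multiplicity of ${\mathbb S}^\lambda$ in any $\cs_n$-module $W$ equals $\sum\pm\dim W(\gamma)$.
\item[(c)] For $u\leq r$, the complex $V^{\otimes n}(\gamma)$ has a basis consisting of at most $(n+1)^{2ur}$ words. This basis and the matrix of $\delta$ can be computed in polynomial time.
\end{enumerate}
\end{lm}

\pr (a) The module $V_\nu$ is induced from $\cs_{\nu_1}\times\dots\times\cs_{\nu_r}$, where the $j$-th factor acts trivially if $\deg v_j$ is even, and by the sign if it is odd. So $\ch V_\nu$ is a product of $r$ complete or elementary symmetric functions. By Pieri's rule, $\lambda$ is built from at most $r$ horizontal or vertical strips. Each strip contains at most one diagonal box.

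(b) Write $\lambda=(\alpha_1,\dots,\alpha_u\,|\,\beta_1,\dots,\beta_u)$ in Frobenius notation. By \cite[I.3, Example 9]{Mac},
$$s_\lambda=\det\big(s_{(\alpha_j|\beta_k)}\big)_{j,k=1}^u,\qquad
s_{(\alpha|\beta)}=\sum_{l=0}^\beta(-1)^lh_{\alpha+1+l}\,e_{\beta-l}.$$
Expand the determinant and apply \eqref{frob}.

(c) In the graded sense of symmetric and exterior powers, we have
$$V^{\otimes n}(\gamma)=\Sym^{a_1}V\otimes\Lambda^{b_1}V\otimes\dots\otimes\Sym^{a_u}V\otimes\Lambda^{b_u}V.$$
A basis is given by the words which are sorted within each of the $2u$ segments, repeat no odd letter within a symmetric segment, and repeat no even letter within an exterior segment. Such a word is determined by $2ur$ exponents between $0$ and $n$. To apply $\delta$ to it, use the Leibniz rule and sort the at most $nr$ resulting words, keeping track of the signs. Each of them becomes zero or, up to sign, a basis word. \qed

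\vskip4pt
\nin {\bf Note.} A monomial in $\Sym^aV$ spans a tensor product of symmetric powers of the lines $\bq v_j$, and it vanishes as soon as an odd letter is repeated. This is the rational counterpart of the contractibility of the symmetric smash powers of a circle, on which the computations in \cite{Ko} are based.

\vskip4pt
\nin {\bf Proof of Theorem~\ref{main}.}

\nin The model $V$ depends only on $m$ and $d$. It consists of a finite graded set, a rational matrix, and finitely many formulas with integer coefficients, and we make it a part of the algorithm. The condition $(y,\xi)\in B_\nu$ is expressed on $Y$ by
$$\exists\,t_1,\dots,t_r:\quad\bigwedge_{j=1}^r\big(\nu_j=0\ \text{ or }\ (\xi,t_j)\in A_j\big)\quad\text{and}\quad\sum_{j=1}^r\nu_jt_j\leq\langle\xi,y\rangle.$$
We treat $\nu_1,\dots,\nu_r$ as real variables and eliminate the quantifiers once and for all. This gives a fixed quantifier-free formula $\Theta(\nu,y,\xi)$ with integer coefficients. The algorithm now has four steps.

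\vskip3pt
\nin {\bf Step 1.} Replace $S$ by $X_D$, using Lemma~\ref{reduce}.

\vskip3pt
\nin {\bf Step 2.} Substitute into $\Theta$ each of the at most $(n+1)^r$ contents $\nu$. Together with the polynomials defining $D$ and $Y$, this gives polynomially many polynomials in $2N$ variables, of bounded degree and of polynomial bit size. By (F3), compute a triangulation $K$ of $Y$ on whose open simplices they have constant signs. The signs determine which simplices lie in $D\times\Xi$, in $\{|\xi|=1\}$, and in each $B_\nu$. Since $\dim K=2N$ is fixed, we obtain all pairs $(L_\nu,L'_\nu)$ in polynomial time.

\vskip3pt
\nin {\bf Step 3.} List the partitions $\lambda$ of $n$ of rank at most $r$. By the Frobenius notation, there are at most $rn^{2r}$ of them. For each sequence $\gamma$ supplied for these partitions by Lemma~\ref{small}(b), form the complex
$$C(\gamma)=\bigoplus_\nu C^*(L_\nu,L'_\nu)\otimes V_\nu(\gamma).$$
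By Lemma~\ref{small}(c) it has polynomial dimension, and its differential is computed in polynomial time. Find its Betti numbers by Gaussian elimination over $\bq$. By exactness and Theorem~\ref{structure},
$$\dim H^{i+N}(C(\gamma))=\dim\big(H^i(S)(\gamma)\big).$$

\vskip3pt
\nin {\bf Step 4.} Form the signed sums of Lemma~\ref{small}(b). They are the multiplicities $\mu_{i,\lambda}(S)$ for $\lambda$ of rank at most $r$. By Lemma~\ref{small}(a) no other Specht module occurs in $C$, and so all other multiplicities vanish. Finally,
$$\dim H^i(S)=\sum_\lambda\mu_{i,\lambda}(S)\dim{\mathbb S}^\lambda,$$
where $\dim{\mathbb S}^\lambda$ is an integer of $O(n\log n)$ bits, given by the hook length formula. \qed

\subsection{Complex varieties and quotients.} $\,$

In the complex case we take the coefficients to be Gaussian integers.

\begin{crl}\label{cx}
For fixed $m$ and $d$, all Betti numbers of $S$ and of $S/\cs_n$, and all multiplicities $\mu_{i,\lambda}(S)$, can be computed in polynomial time in each of the following cases.
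\begin{enumerate}
\item[(a)] $S\subseteq(\br^m)^n$ is multisymmetric of degree $d$.
\item[(b)] $S\subseteq(\bc^m)^n$ is a constructible set defined by invariant polynomials of degree at most $d$.
\item[(c)] $S$ is an $\cs_n$-stable algebraic subset of $(\br^m)^n$ or of $(\bc^m)^n$, given by equations of degree at most $d$ which need not be invariant.
\end{enumerate}
\end{crl}

\pr The $i$-th Betti number of $S/\cs_n$ is $\mu_{i,(n)}(S)$, so (a) follows from Theorem~\ref{main}. For (b), separate the real and imaginary parts, which replaces $m$ by $2m$. For (c), let $P_1,\dots,P_s$ be the equations, and let $P$ be the average of $\sum|P_j|^2$ over $\cs_n$. This is an invariant real polynomial of degree at most $2d$. Its zero set is the intersection of all translates of $S$, which is $S$. It can be computed in polynomial time by replacing each monomial with the average over its orbit, which has at most $n^{2d}$ elements. Clear the denominators and apply (a). \qed

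\vskip4pt
\nin {\bf Examples.} For fixed $m$, case (a) covers the following spaces of $n$-tuples of unit vectors in $\br^m$:
\begin{enumerate}
\item the equilateral polygons, given by $\sum x_i=0$;
\item the tight frames, for which $\sum x_ix_i^{\mathsf T}$ is a scalar matrix;
\item the spherical designs of any fixed strength $k$, for which the average of every monomial of degree at most $k$ over the tuple equals its average over the sphere.
\end{enumerate}

\subsection{Products of symmetric groups.} $\,$

\begin{thm}
Theorem~\ref{main} remains valid for the group $\cs_{n_1}\times\dots\times\cs_{n_\omega}$ acting on $(\br^{m_1})^{n_1}\times\dots\times(\br^{m_\omega})^{n_\omega}$, when $\omega$, $m_1,\dots,m_\omega$ and $d$ are fixed.
\end{thm}

\pr Let $\phi_k$ list the monomials in a point of the $k$-th kind. Place the maps $\phi_1,\dots,\phi_\omega$ in disjoint groups of coordinates of one space $\br^N$, and let $p$ be the sum of the corresponding $\phi_k$ over all points. Lemma~\ref{reduce} holds with $n=\sum n_k$ and with $\rho$ summed over all points, since an orbit sum is a product of orbit sums for the separate factors. Theorem~\ref{model}, applied to $\phi_k$, gives a model $V^{(k)}$ over the common ball $\Xi$.

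In Lemma~\ref{product} we use the $k$-th family and the $k$-th model for each point of the $k$-th kind. The same proof then yields the direct product $\bigotimes_k(V^{(k)})^{\otimes n_k}$, whose words again have polynomially many contents. The rest of Section~4 is unchanged. The irreducible modules are outer tensor products of Specht modules, and we apply Lemma~\ref{small} to each of the $\omega$ factors. \qed

\section{Remarks on complexity and on the growth of multiplicities}

The exponent in Theorem~\ref{main} depends on $m$ and $d$ through the size of the model $V$, and we have not estimated it. The field of coefficients is used in an essential way, in the exactness of the functors $W\mapsto W(\gamma)$, so we obtain no information on torsion. Projective varieties are not covered either, since they would require a model compatible with the action of the scalars.

One could hope that, for a fixed system of equations, the algorithm might be replaced by a simple formula in $n$. Let $I$ be a finitely generated ideal in the ring of symmetric functions, and let $S_n(I)\subseteq\br^n$ be its zero set in $n$ variables. Fix $i$ and a partition, and extend the first row of this partition to obtain a partition $\lambda(n)$ of $n$. Basu and Riener \cite{BR2} asked whether $\mu_{i,\lambda(n)}(S_n(I))$ is a polynomial in $n$ for large $n$. This is stated as a conjecture in \cite{BP}, where a class of principal ideals is treated. We close with an elementary example which shows that the answer is negative.

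\begin{prop}
Let $p_j$ denote the power sums, and let $I$ be generated by
$$p_2-2p_4+p_6\qquad\text{and}\qquad(p_2+p_1)^2-2(p_2-p_1).$$
Then $\mu_{0,(n)}(S_n(I))=\big\lfloor(1+\sqrt{4n+1})/2\big\rfloor$. In particular, this multiplicity is not eventually a polynomial, or even a quasi-polynomial, in $n$.
\end{prop}

\pr The first generator is $\sum x_i^2(x_i^2-1)^2$, so it vanishes exactly on $\{-1,0,1\}^n$. If such a point has $a$ coordinates equal to $1$ and $b$ coordinates equal to $-1$, then the second generator takes the value $4(a^2-b)$. Hence $S_n(I)$ is finite, and its orbits correspond to the integers $a\geq 0$ with $a+a^2\leq n$. The multiplicity of the trivial module in $H^0$ is the number of orbits, which gives the formula. This function is unbounded and grows more slowly than $n$, which is impossible for a quasi-polynomial. \qed

\begin{thebibliography}{99}

\bibitem{Ag} A.A. Agrachev, {\it Topology of quadratic maps and Hessians of smooth maps}, J. Soviet Math. {\bf 49} (1990), 990--1013.

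\bibitem{Ba} S. Basu, {\it Computing the top Betti numbers of semialgebraic sets defined by quadratic inequalities in polynomial time}, Found. Comput. Math. {\bf 8} (2008), 45--80.

\bibitem{BP} S. Basu, D. Perrucci, {\it Topology of real multi-affine hypersurfaces and a homological stability property}, arXiv:2204.01595.

\bibitem{BPR} S. Basu, R. Pollack, M.-F. Roy, {\it Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{BR1} S. Basu, C. Riener, {\it On the equivariant Betti numbers of symmetric definable sets: vanishing, bounds and algorithms}, Selecta Math. {\bf 24} (2018); arXiv:1610.04946.

\bibitem{BR2} S. Basu, C. Riener, {\it On the isotypic decomposition of cohomology modules of symmetric semi-algebraic sets: polynomial bounds on multiplicities}, Int. Math. Res. Not. (2020); arXiv:1503.00138.

\bibitem{BR3} S. Basu, C. Riener, {\it Vandermonde varieties, mirrored spaces, and the cohomology of symmetric semi-algebraic sets}, Found. Comput. Math. {\bf 22} (2022); arXiv:1812.10994.

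\bibitem{Be} A.A. Beilinson, {\it Coherent sheaves on ${\mathbb P}^n$ and problems of linear algebra}, Funct. Anal. Appl. {\bf 12} (1978), 214--216.

\bibitem{BeR} A. Berele, A. Regev, {\it Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. {\bf 64} (1987), 118--175.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, {\it Real Algebraic Geometry}, Springer, 1998.

\bibitem{Br} G.E. Bredon, {\it Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem{GRW} P. G\"orlach, C. Riener, T. Wei\ss er, {\it Deciding positivity of multisymmetric polynomials}, J. Symbolic Comput. {\bf 74} (2016), 603--616.

\bibitem{KS} M. Kashiwara, P. Schapira, {\it Sheaves on Manifolds}, Springer, 1990.

\bibitem{Kos} V.P. Kostov, {\it On the geometric properties of Vandermonde's mapping and on the problem of moments}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 112} (1989), 203--211.

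\bibitem{Ko} D.N. Kozlov, {\it Resonance category}, arXiv:math/0111196.

\bibitem{Mac} I.G. Macdonald, {\it Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{RSV} C. Riener, R. Schabert, T.X. Vu, {\it Deciding connectivity in symmetric semi-algebraic sets}, arXiv:2503.12275.

\bibitem{SS} J.T. Schwartz, M. Sharir, {\it On the ``piano movers'' problem II}, Adv. in Appl. Math. {\bf 4} (1983), 298--351.

\bibitem{Ta} D. Tamarkin, {\it Microlocal condition for non-displaceability}, arXiv:0809.1584.

\end{thebibliography}

\end{document}
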